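\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\textup{C}}
\newcommand{\N}{\textup{N}}
\newcommand{\GK}{\Gamma_{\textup{GK}}}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\cut}{\textsf{cut}}
\newcommand{\gkgraph}[1]{%
\begin{tikzpicture}[baseline=0.15cm]
\coordinate[label=left:{$2$}] (2) at (0,0.5);
\coordinate[label=right:{$3$}] (3) at (0.5,0.5);
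\coordinate[label=left:{$5$}] (5) at (0,0);
\coordinate[label=right:{$7$}] (7) at (0.5,0);
\foreach \x in {2,3,5,7}{\fill (\x) circle (0.06);}
\draw #1;
\end{tikzpicture}}

\title[Gruenberg-Kegel graphs with four edges: a short proof]
{Gruenberg-Kegel graphs with four edges\\ of solvable cut groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deb\'on, Garc\'ia-Lucas and del R\'io showed that exactly one graph with four
edges arises as the Gruenberg-Kegel graph of a finite solvable \cut{} group.
We give a short proof by counting eigenspaces. It does not depend on the
earlier partial classification of these graphs.
\end{abstract}

\maketitle

Let $G$ be a finite group. Its \emph{Gruenberg-Kegel graph}, or
\emph{GK-graph}, is the graph $\GK(G)$ on the prime divisors of $|G|$ in which
$p-q$ is an edge when $pq$ is the order of an element of $G$. The group $G$ is
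\cut{}, or \emph{inverse semi-rational}, if for each $g\in G$ the conjugacy
classes of $g$ and $g^{-1}$ together contain all the generators of $\GEN{g}$.
Equivalently, $\mathbb{Z}G$ has only trivial central units \cite{RS}.

The GK-graphs of solvable \cut{} groups were determined by B\"achle, Kiefer,
Maheshwary and del R\'io up to four undecided cases \cite[Question~E]{BKMdR}:
\begin{center}
(s) \gkgraph{(5)--(3)--(2)--(7)--(3)}\qquad
(t) \gkgraph{(7)--(2)--(3)--(5)--(2)}\qquad
(u) \gkgraph{(3)--(2)--(7)--(3)--(5)--(7)}\qquad
(v) \gkgraph{(2)--(3)--(5)--(2)--(7)--(3)}
\end{center}
The same problem for larger classes of groups is studied in \cite{CDPRV,JM}.
Deb\'on, Garc\'ia-Lucas and del R\'io excluded (s) and (t), and so obtained the
following result.

\begin{maintheorem}[\cite{DGR}]\label{Main}
A graph with four edges is the GK-graph of a finite solvable \cut{} group if
and only if it is the cycle
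\begin{center}
\gkgraph{(2)--(3)--(5)--(7)--(2)}
\end{center}
\end{maintheorem}

Their proof starts from the list in \cite{BKMdR} and treats (s) and (t)
separately. It uses induced modules, the structure of solvable groups whose
abelian normal subgroups are cyclic, a theorem of Deb\'on on rational
$2$-groups \cite{Debon}, and computations with matrix groups. The purpose of
this paper is to give a proof which needs none of these. The only result on
\cut{} groups that we quote is B\"achle's theorem on the prime divisors of
their orders. Theorem~\ref{Main} follows in a few lines from the next
statement, which can also be read off from \cite{BKMdR} and \cite{DGR}
together, and which we prove directly.

\begin{maintheorem}\label{No35}
Let $G$ be a finite solvable \cut{} group of order divisible by $35$. If $G$
has no element of order $35$, then $\GK(G)$ is the graph \textup{(v)}.
\end{maintheorem}

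We do not decide whether (u) or (v) occurs.

As in \cite{DGR}, we reduce to a group $V\rtimes S$, where $V$ is a vector
space over $\F_5$ or $\F_7$ covered by eigenspaces of elements of $S$. Such
coverings are a familiar tool, see \cite{Farias,DT}, and the remark that a real
element contributes at most $\sqrt{|V|}$ vectors is used in
\cite[Section~5, Fact~1]{DGR} for elements of order $3$. Two observations make
the present proof short. First, this bound holds for every member of the
covering, in both characteristics. Comparing it with the order of a general
linear group then rules out characteristic $5$ and produces the edge $2-5$.
Second, if the edge $3-7$ is missing, then the covering is a partition, and an
exact count gives a contradiction modulo $4$.

Section~\ref{SecNotation} fixes the notation. Section~\ref{SecTechnical}
contains the general lemmas and Section~\ref{SecCut} those on \cut{} groups.
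Theorem~\ref{No35} is proved in Section~\ref{Sec35} and Theorem~\ref{Main} in
Section~\ref{SecFour}.

\section{Notation}\label{SecNotation}

Groups are finite and act on the right. We write $|g|$ for the order of $g$,
and $g^h=h^{-1}gh$. For a group $G$, the symbols $\pi(G)$, $F(G)$, $O_r(G)$ and
$\Irr(G)$ stand for the set of prime divisors of $|G|$, the Fitting subgroup,
the largest normal $r$-subgroup and the set of irreducible complex characters.
The largest power of a prime $r$ dividing an integer $m$ is $m_r$.

An element is \emph{real} in $G$ if its conjugacy class contains its inverse.
A linear map is \emph{fixed-point-free} if it fixes no non-zero vector.

Two remarks will be used without comment. A quotient of a \cut{} group $G$ is
\cut{}, and its GK-graph is a subgraph of $\GK(G)$. If $x^h=x^k$ and the order
of $k$ modulo $|x|$ is a power of the prime $r$, then the $r$-part of $h$ also
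conjugates $x$ to $x^k$.

\section{Technical results}\label{SecTechnical}

We first recall four standard facts. For the first three see
\cite[Theorems~6.1.3, 5.1.4 and 10.3.1]{Gorenstein}. The fourth expresses the
triviality of Schur indices over finite fields, see \cite[Lemme~6.13]{DS}.

\begin{proposition}\label{Standard}\leavevmode
\begin{enumerate}
\item\label{Fitting} If $G$ is solvable, then $\C_G(F(G))\subseteq F(G)$.
\item\label{Burnside} An automorphism of odd order of a $2$-group $T$ is
trivial if it acts trivially on $T/T'$.
\item\label{FPF} If an $r$-group acts on a non-zero finite vector space and all
its non-trivial elements are fixed-point-free, then it is cyclic, or $r=2$ and
it is generalized quaternion.
\item\label{Descent} Let $k\subseteq K$ be finite fields and let
$D\le\GL_n(K)$ have order coprime to $|K|$. If the characteristic polynomials
of all the elements of $D$ have coefficients in $k$, then $D$ is conjugate in
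$\GL_n(K)$ to a subgroup of $\GL_n(k)$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{Orders}
Let $n\ge 1$. A $\{2,3\}$-subgroup of $\GL_n(25)$ has order at most $96^n/4$,
and a $3$-subgroup of $\GL_n(7^4)$ has order at most $6^n$.
\end{lemma}

\begin{proof}
Let $m\in\{25,7^4\}$ and $r\in\{2,3\}$. As $m\equiv1\pmod{12}$, we have
$(m^i-1)_r=(m-1)_r\,i_r$ for all $i\ge1$. Moreover
$(n!)_r\le r^{(n-1)/(r-1)}\le 2^{n-1}$, so
\[
|\GL_n(m)|_r=\prod_{i=1}^n(m^i-1)_r\le \bigl((m-1)_r\bigr)^n\,2^{n-1}.
\]
Now use $25-1=8\cdot3$ and $7^4-1=3\cdot800$.
\end{proof}

The next lemma is a simple case of the well-known results of Hall and Higman
\cite{HH} and Shult \cite{Shult}. We include a proof.

\begin{lemma}\label{Centralizes}
Let $p\ne q$ be primes and let $V$ be a finite vector space over $\F_p$. Let
$a\in\GL(V)$ be fixed-point-free of order $q$, and suppose that $a$ normalizes
a subgroup $R\le\GL(V)$ of order coprime to $pq$. If no irreducible character
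of $R$ has degree divisible by $q-1$, then $a$ centralizes $R$.
\end{lemma}

\begin{proof}
Let $H=R\GEN{a}$. As $p\nmid|H|$, the module $V$ lifts to a faithful complex
representation of $H$ in which $1$ is not an eigenvalue of $a$. It suffices to
show that $a$ acts as a scalar in each irreducible constituent $\chi$.

The character $\chi$ is not induced from $R$, since $\chi_{\GEN{a}}$ is not a
multiple of the regular character. So $\theta=\chi_R$ is irreducible, and its
extensions to $H$ are the characters $\chi\mu$ with $\mu\in\Irr(H/R)$
\cite[Corollaries~6.19 and 6.17]{Isaacs}. As $q\nmid\theta(1)$, exactly one
extension $\psi=\chi\mu$ satisfies $(\det\psi)(a)=1$. Hence $\psi$ is invariant
under the Galois automorphisms fixing the $|R|$-th roots of unity. These permute
the primitive $q$-th roots of unity transitively, so all such roots have the
same multiplicity $k$ as eigenvalues of $a$ in $\psi$. But $\mu(a)$ is not an
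eigenvalue of $a$ in $\psi$. If $k>0$, this forces $\mu(a)=1$ and
$\theta(1)=k(q-1)$, against the hypothesis. So $k=0$ and $a$ acts as a scalar.
\end{proof}

\section{Technical results for \cut{} groups}\label{SecCut}

\begin{theorem}[{\cite[Theorem~1.2]{Bachle}}]\label{Primes}
If $G$ is a solvable \cut{} group, then $\pi(G)\subseteq\{2,3,5,7\}$.
\end{theorem}

The remaining statements of this section are easy consequences of the
definition and are essentially known, see \cite{BKMdR} and
\cite[Section~1]{CDPRV}.

\begin{lemma}\label{Commuting}
Let $x$ and $y$ be commuting elements of coprime orders of a \cut{} group $G$,
and let $k$ be an integer coprime to $|x|$.
\begin{enumerate}
\item\label{Square} Some element of $\C_G(y)$ conjugates $x$ to $x^{k^2}$.
\item\label{NonReal} If $y$ is not real in $G$, then some element of $\C_G(y)$
conjugates $x$ to $x^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
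Since $x^ky$ generates $\GEN{xy}$, there is $h\in G$ such that the pair
$(x^h,y^h)$ is $(x^k,y)$ or $(x^{-k},y^{-1})$. Take $h^2$ for \eqref{Square}
and $h$ for \eqref{NonReal}.
\end{proof}

\begin{lemma}\label{Cut}
Let $G$ be a \cut{} group.
\begin{enumerate}
\item\label{Two} Each element of order $5$ or $7$ is conjugate to its square.
\item\label{Cyclic} A non-trivial cyclic Sylow subgroup of odd order has prime
order.
\item\label{Edges} If $5-7$ is an edge of $\GK(G)$, then so are $2-7$ and
$3-5$. If $3-5$ is an edge, then so is $2-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{Two} If $|x|=7$, use Lemma~\ref{Commuting}\eqref{Square} with $y=1$ and
$k=3$. If $|x|=5$, then $x^h=x^{\pm2}$ for some $h$, and $h$ or $h^3$
conjugates $x$ to $x^2$.

\eqref{Cyclic} Let $\GEN{x}$ be a Sylow $r$-subgroup, with $r$ odd. Its
generators form at most two orbits under $\N_G(\GEN{x})$, each of size
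$[\N_G(\GEN{x}):\C_G(x)]$. So their number is coprime to $r$, and $|x|=r$.

\eqref{Edges} Let $x$ and $y$ commute, with $(|x|,|y|)$ one of $(5,7)$, $(7,5)$
and $(5,3)$. By Lemma~\ref{Commuting}\eqref{Square}, $x^h=x^4$ for some
$h\in\C_G(y)$. Then $|h|$ is divisible by $2$ if $|x|=5$, and by $3$ if
$|x|=7$.
\end{proof}

\section{Graphs without the edge $5-7$}\label{Sec35}

Here we prove Theorem~\ref{No35}. Let $G$ be as in its statement. By
Theorem~\ref{Primes}, $\pi(G)=\{2,3,5,7\}$, and we have to find the five edges
other than $5-7$. It is enough to find them in a quotient, so we assume that no
proper quotient of $G$ has order divisible by $35$.

Let $V$ be a minimal normal subgroup of $G$. It is an elementary abelian
$p$-group, and since $35\nmid|G/V|$, it is a Sylow subgroup and $p\in\{5,7\}$.
Define $q$ and $r$ by
\[
(p,q,r)=(5,7,2)\quad\text{or}\quad(p,q,r)=(7,5,3).
\]
Then $G=V\rtimes S$, where $S$ is a \cut{} group with $\pi(S)=\{2,3,q\}$. The
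subgroup $\C_S(V)$ is normal in $G$ and has order coprime to $35$, so it is
trivial. We write $V$ additively, regard $S$ as a subgroup of $\GL(V)$, and put
\[
V_g=\{v\in V: vg=2v\}\qquad(g\in S).
\]
The order of $2$ modulo $p$ is a power of $r$, so Lemma~\ref{Cut}\eqref{Two}
gives
\begin{equation}\label{Cover}
V=\bigcup\,\{V_g : g\text{ is an $r$-element of }S\}.
\end{equation}

The non-trivial $q$-elements of $S$ are fixed-point-free. By
Proposition~\ref{Standard}\eqref{FPF} and Lemma~\ref{Cut}\eqref{Cyclic}, $S$ has
a Sylow subgroup $\GEN{a}$ of order $q$. We have $1+a+\dots+a^{q-1}=0$ in
$\End(V)$, and $p$ has order $q-1$ modulo $q$. Hence the subring $K=\F_p[a]$ of
$\End(V)$ is a field with $p^{q-1}$ elements. Let $n=\dim_KV$ and let $D$ be a
Hall $\{2,3\}$-subgroup of $\C_S(a)$. Then
\[
\C_S(a)=\GEN{a}\times D\le\GL_n(K)
\qquad\text{and}\qquad
\sqrt{|V|}=\begin{cases}125^n,&\text{if }p=5;\\ 49^n,&\text{if }p=7.\end{cases}
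\]

\begin{fact}\label{Normal}
Let $a\in H\le S$. If $q=7$, or if $H$ has no element of order $10$, then
$\GEN{a}$ is normal in $H$.
\end{fact}

\begin{proof}
By Lemma~\ref{Centralizes}, $a$ centralizes $O_3(H)$, and also $O_2(H)$ if
$q=7$. If $q=5$, the same lemma shows that $a$ centralizes the center of
$O_2(H)$, so $O_2(H)=1$ by hypothesis. As $O_q(H)\subseteq\GEN{a}$, in both
cases $a\in\C_H(F(H))\subseteq F(H)$. Thus $\GEN{a}=O_q(H)$.
\end{proof}

\begin{fact}\label{Real}
Every $r$-element of $\C_S(a)$ is real in $S$. If $p=7$, then every $3$-element
of $S$ commutes with a conjugate of $a$, and hence is real in $S$.
\end{fact}

\begin{proof}
Suppose that an $r$-element $g\in\C_S(a)$ is not real in $S$. By
Lemma~\ref{Commuting}\eqref{NonReal}, $a^b=a^2$ for some $b\in\C_S(g)$. We may
take $b$ to be a $3$-element if $q=7$ and a $2$-element if $q=5$, so that $|b|$
is coprime to $r$. The same lemma, with $x=b$, $y=g$ and $k=-1$, now shows that
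$b$ is real in $S$. On the other hand, $S$ has a chief factor of order $q$,
generated by the image of $a$, and acts on it through an abelian group. So $b$
and its conjugate $b^{-1}$ both act on this factor by squaring. This gives
$4\equiv1\pmod q$, which is false.

Let $p=7$ and let $H$ be a Hall $\{3,5\}$-subgroup of $S$ containing $a$. By
Fact~\ref{Normal}, $\GEN{a}$ is normal in $H$. As $|\Aut(\GEN{a})|=4$, a Sylow
$3$-subgroup of $S$ centralizes $a$, and the second assertion follows.
\end{proof}

\begin{fact}\label{Half}
$|V_g|\le\sqrt{|V|}$ for every $r$-element $g$ of $S$. Consequently, the number
of $r$-elements of $S$ is at least $\sqrt{|V|}$.
\end{fact}

\begin{proof}
For the first assertion it suffices to find $h\in S$ with $V_g\cap V_gh=0$. If
$g$ is real, take $h$ with $g^h=g^{-1}$. Then $V_gh=V_{g^{-1}}$, which meets
$V_g$ trivially because $2\ne2^{-1}$ in $\F_p$.

If $g$ is not real, then $p=5$ and $g\notin\C_S(a)$, by Fact~\ref{Real}. As
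$\GEN{a}$ is normal of order $7$ by Fact~\ref{Normal}, the $2$-element $g$
inverts $a$. Take $h=a$. If $v$ and $va$ lie in $V_g$, then
$2va=vag=vga^{-1}=2va^{-1}$, so $va^2=v$ and $v=0$.

The second assertion follows from \eqref{Cover}.
\end{proof}

\begin{fact}\label{p7}
$p=7$.
\end{fact}

\begin{proof}
Suppose that $p=5$, so that $K=\F_{5^6}$. Let $d\in D$. By
Lemma~\ref{Commuting}\eqref{Square}, with $x=d$, $y=a$ and $k=5$, the elements
$d$ and $d^{25}$ are conjugate in $\C_S(a)\le\GL_n(K)$. So the coefficients of
the characteristic polynomial of $d$ over $K$ are fixed by
$\lambda\mapsto\lambda^{25}$, that is, they lie in $\F_{25}$. By
Proposition~\ref{Standard}\eqref{Descent}, we can choose a $K$-basis of $V$ so
that $D\le\GL_n(25)$.

The scalar matrix $z=2I$ has order $4$, and $z\notin D$ by Fact~\ref{Half}.
Hence $2|D|\le|D\GEN{z}|\le96^n/4$, by Lemma~\ref{Orders}. By
Fact~\ref{Normal}, a $2$-element of $S$ either lies in $D$ or inverts $a$, and
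at most $|\C_S(a)|=7|D|$ elements invert $a$. So the number of $2$-elements of
$S$ is at most
\[
8|D|\le96^n<125^n,
\]
contrary to Fact~\ref{Half}.
\end{proof}

From now on $(p,q,r)=(7,5,3)$ and $K=\F_{7^4}$.

\begin{fact}\label{ThreeEdges}
$3-5$, $2-3$ and $2-5$ are edges of $\GK(G)$.
\end{fact}

\begin{proof}
Fact~\ref{Real} gives $3-5$, and then Lemma~\ref{Cut}\eqref{Edges} gives $2-3$.
Suppose that $2-5$ is not an edge. Then $D$ is a $3$-group, and $\GEN{a}$ is
normal in $S$ by Fact~\ref{Normal}. So all the $3$-elements of $S$ centralize
$a$ and lie in $D$. But $|D|\le6^n<49^n$ by Lemma~\ref{Orders}, contrary to
Fact~\ref{Half}.
\end{proof}

\begin{fact}\label{Edge27}
$2-7$ is an edge of $\GK(G)$.
\end{fact}

\begin{proof}
Otherwise the non-trivial $2$-elements of $S$ are fixed-point-free, and so the
only involution of $S$ is the scalar $-1$. By Lemma~\ref{Cut}\eqref{Two},
$a^b=a^2$ for some $2$-element $b\in S$. As $b^2$ inverts $a$, it is not a
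scalar, and hence $|b|\ge8$. Since $S$ is \cut{}, $b^h=b^{\pm3}$ for some
$2$-element $h\in S$. The $2$-group $\GEN{b}\GEN{h}$ is cyclic or generalized
quaternion, by Proposition~\ref{Standard}\eqref{FPF}. In such a group an element
of order at least $8$ has no conjugates other than itself and its inverse. So
$3\equiv\pm1\pmod8$, which is false.
\end{proof}

\begin{fact}\label{Edge37}
$3-7$ is an edge of $\GK(G)$.
\end{fact}

\begin{proof}
Otherwise the non-trivial $3$-elements of $S$ are fixed-point-free, so
$|S|_3=3$ by Proposition~\ref{Standard}\eqref{FPF} and
Lemma~\ref{Cut}\eqref{Cyclic}. Let $X$ be the set of elements of order $3$ of
$S$. By Fact~\ref{Real} and Sylow's Theorem, $X$ is a single conjugacy class,
and each of its members commutes with an element of order $5$. Therefore $|X|$
is a power of $2$. Each $g\in X$ is diagonalizable with eigenvalues in
$\{2,2^{-1}\}\subseteq\F_7$. Thus $V=V_g\oplus V_{g^{-1}}$, and $|V_g|=49^n$ by
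Fact~\ref{Half}.

Let $0\ne v\in V$. By \eqref{Cover}, $v\in V_g$ for some $g\in X$. We claim
that $g$ is unique. The stabilizer $T=\C_S(v)$ is a $2$-group normalized by
$g$, and the elements of $S$ mapping $v$ to $2v$ form the coset $gT$. Let
$t\in T$. By Lemma~\ref{Commuting}\eqref{Square}, applied in $G$ with $x=v$,
$y=t$ and $k=3$, some element of $\C_G(t)$ maps $v$ to $9v=2v$. Projecting it
onto $S$, we find that $t$ commutes with an element of $gT$. So $t^g$ is
conjugate to $t$ in $T$. Hence $g$ acts trivially on $T/T'$, and by
Proposition~\ref{Standard}\eqref{Burnside} it centralizes $T$. Then $g$ is the
only element of order $3$ in $gT$, which proves the claim.

The sets $V_g\setminus\{0\}$, with $g\in X$, therefore partition
$V\setminus\{0\}$, and
\[
|X|=\frac{49^{2n}-1}{49^n-1}=49^n+1.
\]
This number is greater than $2$ and congruent to $2$ modulo $4$, so it is not a
power of $2$, a contradiction.
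\end{proof}

Facts~\ref{ThreeEdges}, \ref{Edge27} and \ref{Edge37} provide the five edges of
(v), and Theorem~\ref{No35} is proved.

\section{Graphs with four edges}\label{SecFour}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $G$ be a solvable \cut{} group whose GK-graph has four edges. The graph has
at least four vertices, so $\pi(G)=\{2,3,5,7\}$ by Theorem~\ref{Primes}. As (v)
has five edges, Theorem~\ref{No35} shows that $5-7$ is an edge. By
Lemma~\ref{Cut}\eqref{Edges}, the other three edges are $2-7$, $3-5$ and $2-3$.

For the converse we check the example of \cite{BKMdR}. Consider the Frobenius
groups $M=\F_5^2\rtimes Q_8$, with $Q_8\le\SL_2(5)$, and $L=C_7\rtimes C_3$.
Each of the six elements of order $4$ of $Q_8$ acts as multiplication by $2$ on
a line of $\F_5^2$. These lines are distinct because the action is Frobenius,
so they are all the lines. The elements of $M$ outside $\F_5^2$ are conjugate to
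elements of $Q_8$. Hence each $x\in M$ is conjugate to every generator of
$\GEN{x}$. The group $L$ is \cut{}, because each of its elements of order $7$ is
conjugate to its square.

Now let $(x,y)\in M\times L$ and let $k$ be coprime to its order. Then $y^k$ is
conjugate to $y^\varepsilon$ for some $\varepsilon=\pm1$, and $x^k$ is conjugate
to $x^\varepsilon$. So $M\times L$ is a solvable \cut{} group. The element
orders are $1,2,4,5$ in $M$ and $1,3,7$ in $L$. Thus the edges of
$\GK(M\times L)$ are $2-3$, $3-5$, $5-7$ and $2-7$.
\end{proof}

\end{document}
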